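\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof that completion is not injective\\
on rational Grothendieck groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurano and Srinivas found a two-dimensional local ring $A$, essentially of
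finite type over $\CC$, for which
$G_0(A)_\QQ \to G_0(\widehat{A})_\QQ$ has a non-zero kernel.
We give a short, elementary proof of their theorem. Our ring is obtained by
folding a line on the cone over an elliptic curve so that the vertex is
identified with a smooth point. A variant gives an explicit hypersurface
domain.
\end{abstract}

\section{Introduction}

The \emph{Grothendieck group} $G_0(A)$ of a Noetherian ring $A$ has one
generator $[M]$ for each finitely generated $A$-module $M$, and one relation
$[M]=[L]+[N]$ for each exact sequence $0\to L\to M\to N\to 0$ of such modules.
If $A$ is local with completion $\widehat{A}$, then
$[M]\mapsto[M\otimes_A\widehat{A}]$ defines a homomorphism
$G_0(A)\to G_0(\widehat{A})$, because $\widehat{A}$ is flat over $A$.
We write $H_\QQ=H\otimes_\ZZ\QQ$ for an abelian group $H$.

This note concerns a question of Kamoi and Kurano \cite[Question~1.4]{KK}.

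\begin{Problem}\label{prob}
Does $G_0(A)_\QQ$ inject into $G_0(\widehat{A})_\QQ$ for every Noetherian
local ring $A$?
\end{Problem}

The question comes from Riemann--Roch theory. A presentation of $A$ as a
quotient of a regular local ring gives an isomorphism from $G_0(A)_\QQ$ to the
rational Chow group of $A$. A positive answer would show that this isomorphism
does not depend on the presentation, and that the property of being a Roberts
ring descends from $\widehat{A}$ to $A$. See \cite{KK} and \cite[\S1]{KS}.

Injectivity holds in several cases, even with integer coefficients.

\begin{Theorem}[Kamoi--Kurano {\cite[Theorem~1.5]{KK}}]
Let $A$ be a quotient of an excellent regular local ring. The map
$G_0(A)\to G_0(\widehat{A})$ is injective if $A$ is henselian, if $A$ is the
localization of a standard graded algebra over a field at its irrelevant
ideal, or if $A$ has an isolated singularity.
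\end{Theorem}

The first elements found in the kernel were torsion.

\begin{Example}[Hochster \cite{H}]\label{hochster}
Let $k$ be a field and $A=k[x,y,u,v]_{(x,y,u,v)}/(xy-ux^2-vy^2)$. The class
$[A/(x,y)]$ has order two and vanishes in $G_0(\widehat{A})$.
\end{Example}

\begin{Example}[Dao \cite{Dao}]\label{dao}
The ring $A=\mathbb{R}[x,y,z,w]_{(x,y,z,w)}/(x^2+y^2-(w+1)z^2)$ is normal. The
class $[A/(x,y,z)]$ has order two and vanishes in $G_0(\widehat{A})$.
\end{Example}

Kurano and Srinivas then answered Problem~\ref{prob} in the negative. Our
purpose is to give a simpler proof of their theorem.

\begin{Theorem}[Kurano--Srinivas \cite{KS}]\label{main}
There is a two-dimensional local domain $A$, essentially of finite type over
$\CC$, such that
\[
\operatorname{Ker}\bigl(G_0(A)_\QQ\to G_0(\widehat{A})_\QQ\bigr)\neq 0 .
\]
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item
Three ideas are taken from \cite{KS}: to use the cone over a plane cubic
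together with a point of infinite order, to define $A$ as the inverse image of
a subring of the coordinate ring of a curve on the cone, and to exploit the
bijectivity of the normalization map on curves. No result of \cite{KS} is used.
\item
In \cite{KS} the curve has two branches at the vertex. It is found by Bertini's
theorem and a countability argument on a ruled surface. The kernel is then
detected with the singular Riemann--Roch theorem, Danilov's theorem on class
groups of completions, and intersection theory on a blow-up of the completed
cone. We use a line instead, and take its two branches at different points of
the cone, one of them smooth. None of those tools is then needed.
\item
Our class vanishes after completion because it is cut out by one equation on
a component of $\Spec\widehat{A}$. Dao \cite{Dao}, who credits the key ideas to
Hochster, proves the vanishing in Example~\ref{dao} by an exact sequence of the
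same kind. To see that our class has infinite order, we adapt the classical
divisor class of a module \cite[VII, \S4, no.~7]{B} to a non-normal ring.
\item
As in \cite{KS}, the ring $A$ is not normal. The ring of \cite{KS} is
analytically irreducible, whereas ours has two analytic branches. In
Remark~\ref{hyp} we show that $A$ can be taken to be a hypersurface.
\end{enumerate}
\end{Remark}

Theorem~\ref{main} is the combination of the two lemmas below. We write
$\Cl(R)$ for the divisor class group of a Noetherian normal domain $R$, and
$\cl(\fQ)$ for the class of a height one prime $\fQ$.

\begin{Lemma}\label{lem1}
Let $A$ be a Noetherian local domain whose normalization $R$ is a finite
$A$-module. Let $\fP$ be a height one prime of $R$, and put $\fp=\fP\cap A$.
Suppose that
\begin{itemize}
\item[\rm(a)]
$\fQ\mapsto\fQ\cap A$ is a bijection from the height one primes of $R$ to those
of $A$;
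\item[\rm(b)]
$\cl(\fP)$ has infinite order in $\Cl(R)$;
\item[\rm(c)]
for some maximal ideal $\fn\supset\fP$ of $R$, the ring $R_\fn$ is regular and
$A/\fp\to R_\fn/\fP R_\fn$ induces an isomorphism of completions.
\end{itemize}
Then $[A/\fp]$ has infinite order in $G_0(A)$, and its image in
$G_0(\widehat{A})$ is zero.
\end{Lemma}

Let $X=\{f=0\}$ be a smooth cubic in $\mathbb{P}^2_\CC$, with the group law
whose origin is a flex $O$. Since $X$ is a complex torus, it has a point $P$ of
infinite order. Choose coordinates in which $P=(0:0:1)$, and put
\[
S=\CC[x,y,z]/(f),\qquad I=(x,y)S,\qquad s=z^2-z .
\]
Thus $S/I=\CC[z]$ is the coordinate ring of the line over $P$ on the cone
$\Spec S$. On this line, $s$ vanishes at the vertex $z=0$ and at the smooth
point $z=1$.

\begin{Lemma}\label{lem2}
Let $B$ be the subring $\CC[s]+I$ of $S$, and let $A$ be its localization at
the maximal ideal $\fm=sB+I$. Then $A$ is a two-dimensional local domain,
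essentially of finite type over $\CC$. Its normalization is $R=S\otimes_BA$,
and the hypotheses of Lemma~\ref{lem1} hold with $\fP=IR$.
\end{Lemma}

Sections~\ref{sec2} and~\ref{sec3} contain the proofs.

\section{A proof of Lemma~\ref{lem1}}\label{sec2}

We begin with the vanishing.

\begin{Claim}
We have $[\widehat{A}/\fp\widehat{A}]=0$ in $G_0(\widehat{A})$.
\end{Claim}

\begin{proof}
Let $D$ be the completion of $R_\fn$. Since $R$ is finite over $A$, the ring
$D$ is a direct factor of $R\otimes_A\widehat{A}$, and so it is a finite
$\widehat{A}$-module. The regular local ring $R_\fn$ is factorial, so
$\fP R_\fn$ is generated by one element $\pi\ne0$. By (c), we get an exact
sequence of $\widehat{A}$-modules
\[
0\longrightarrow D\stackrel{\pi}{\longrightarrow}D\longrightarrow
\widehat{A}/\fp\widehat{A}\longrightarrow0 .
\]
Hence $[\widehat{A}/\fp\widehat{A}]=[D]-[D]=0$.
\end{proof}

It remains to find a homomorphism $G_0(A)\to\Cl(R)_\QQ$ that does not kill
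$[A/\fp]$.

Let $\fq$ be a height one prime of $A$. Every prime of $R$ over $\fq$ has
height one, so by (a) there is exactly one, say $\fQ$. Therefore
$R\otimes_AA_\fq$ is the discrete valuation ring $R_\fQ$. Let $e_\fq$ be the
degree of its residue field over that of $A_\fq$. On $R_\fQ$-modules of finite
length we have $\ell_{A_\fq}=e_\fq\,\ell_{R_\fQ}$, where $\ell$ denotes length.
For a finitely generated torsion $A$-module $N$, define
\[
d(N)=\sum_{\operatorname{ht}\fq=1}
\frac{\ell_{A_\fq}(N_\fq)}{e_\fq}\,\cl(\fQ)\ \in\ \Cl(R)_\QQ .
\]
The sum is finite, and $d$ is additive on short exact sequences.

\begin{Claim}\label{det}
If $\psi$ is an $r\times r$ matrix over $A$ with $\det\psi\neq0$, then
$d(A^r/\psi A^r)=0$.
\end{Claim}

\begin{proof}
Compute $d(R^r/\psi A^r)$ from the two chains
\[
\psi A^r\subset A^r\subset R^r,\qquad
\psi A^r\subset\psi R^r\subset R^r .
\]
Since $R^r/A^r\cong\psi R^r/\psi A^r$, we obtain
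$d(A^r/\psi A^r)=d(R^r/\psi R^r)$. By the theory of elementary divisors, the
length of $R_\fQ^r/\psi R_\fQ^r$ over $R_\fQ$ is the valuation
$v_\fQ(\det\psi)$. Thus
\[
d(R^r/\psi R^r)=\sum_{\fQ}v_\fQ(\det\psi)\,\cl(\fQ).
\]
By (a), the sum runs over all height one primes of $R$. It is the class of a
principal divisor, hence zero.
\end{proof}

For any finitely generated $A$-module $M$, choose a free submodule $F$ such
that $M/F$ is torsion, and put $c(M)=d(M/F)$.

This does not depend on $F$. Indeed, let $F'$ be a second choice. If
$F'\subset F$, then $d(M/F')=d(M/F)+d(F/F')=d(M/F)$ by Claim~\ref{det}. In
general, take a non-zero $a\in A$ with $aM\subset F$, and compare both $F$ and
$F'$ with their common free submodule $aF'$.

Moreover, $c$ is additive. Given an exact sequence $0\to L\to M\to N\to0$,
choose $F_L\subset L$ and $F_N\subset N$ as above. A basis of $F_L$ and a lift
of a basis of $F_N$ together form a basis of a free submodule $F_M\subset M$,
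and
\[
0\longrightarrow L/F_L\longrightarrow M/F_M\longrightarrow N/F_N
\longrightarrow0
\]
is exact. So $c(M)=c(L)+c(N)$.

Thus $c$ induces a homomorphism $G_0(A)\to\Cl(R)_\QQ$. It sends $[A/\fp]$ to
$d(A/\fp)=\cl(\fP)/e_\fp$, which is non-zero by (b). Hence $[A/\fp]$ has
infinite order, and Lemma~\ref{lem1} is proved.

\section{A proof of Lemma~\ref{lem2}}\label{sec3}

The ring $S$ is a two-dimensional hypersurface domain whose only singular point
is the vertex, so it is normal. We have $S=B[z]$ and $z^2-z=s\in B$, so $S$ is
finite over $B$. By the Artin--Tate lemma \cite[Proposition~7.8]{AM}, a
subalgebra over which a finitely generated $\CC$-algebra is finite is itself
finitely generated. So $B$ is a two-dimensional domain of finite type over
$\CC$. Since $I$ is an ideal of $S$ contained in $B$,
\begin{equation}\label{eq}
B[1/a]=S[1/a]\qquad\text{for every non-zero }a\in I .
\end{equation}
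In particular, $S$ is the normalization of $B$. It follows that $A$ is a
two-dimensional local domain, essentially of finite type over $\CC$, with
finite normalization $R$. The maximal ideals of $R$ come from the primes of $S$
that contain $I$ and $z(z-1)$, namely
\[
\fn_0=(x,y,z),\qquad\fn_1=(x,y,z-1).
\]
We now check the three conditions.

\medskip
(a) As $B\subset S$ is a finite extension of affine domains, contraction of
primes is surjective and preserves heights. A height one prime $\fQ\neq I$ of
$S$ omits some $a\in I$. By \eqref{eq}, it is then the only prime of $S$ over
$\fQ\cap B$. Hence contraction is bijective on height one primes, and this
remains true after localizing at $\fm$.

\medskip
(b) We use the standard argument for cones (compare
\cite[II, Exercise~6.3]{Ha}). Suppose that $m\cl(\fP)=0$ with $m>0$, and let
$J$ be the symbolic power $I^{(m)}$ in $S$. Then $JR$ is principal, hence so is
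$JS_{\fn_0}$, and $J/\fn_0J$ has dimension one over $\CC$. The ideal $J$ is
homogeneous, so the graded Nakayama lemma gives $J=gS$ for a form $g$, say of
degree $k$. This form vanishes to order $m$ along the line over $P$ and nowhere
else on the cone. It therefore cuts out the divisor $mP$ on $X$. The tangent
line at $O$ cuts out $3O$, so $mP$ is linearly equivalent to $3kO$. Comparing
degrees gives $m=3k$. Thus $P$ is killed by $m$ in the group $X$, contrary to
its choice.

\medskip
(c) Take $\fn=\fn_1R$. The ring $R_\fn=S_{\fn_1}$ is regular because $\fn_1$ is
not the vertex. The map $A/\fp\to R_\fn/\fP R_\fn$ is the inclusion
\[
\CC[s]_{(s)}\subset\CC[z]_{(z-1)} .
\]
It induces an isomorphism of completions, since $s=z(z-1)$ is a uniformizer at
$z=1$.

\medskip
This proves Lemma~\ref{lem2}, and with it Theorem~\ref{main}.

\begin{Remark}\label{hyp}
A short extra computation gives an example that is a hypersurface. Take
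\[
f=y^2z+yz^2+xz^2-x^3 .
\]
Then $X$ is the elliptic curve $y^2+y=x^3-x$, on which $P=(0,0)$ has infinite
order \cite[IV, Example~4.23.8]{Ha}. Replace $B$ by its subring
$B'=\CC[x,y,s]\subset S$, and $A$ by the localization $A'$ of $B'$ at
$(x,y,s)$. We have
\[
f=\alpha+\beta z,\qquad\text{where}\quad
\alpha=(x+y)s-x^3,\quad\beta=x+y+y^2 .
\]
So $S=B'[z]$ is finite over $B'$, and $B'[1/\beta]=S[1/\beta]$. Again $S$ is
the normalization, the primes over $(x,y,s)$ are $\fn_0$ and $\fn_1$, and
$B'/(I\cap B')=\CC[s]$. The proofs of (b) and (c) are therefore unchanged.

For (a), it suffices to show that the height one primes of $S$ containing
$\beta$ have distinct contractions. Substituting $x=-y-y^2$ gives
\[
S/\beta S\cong\CC[y,z]\big/\bigl(y^2\,(z^2-z-y(1+y)^3)\bigr).
\]
The factor $z^2-z-y(1+y)^3$ is irreducible. Otherwise it would have a root
$h\in\CC[y]$, necessarily of degree two, and one of the coprime polynomials
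$h$, $h-1$ would be divisible by $(1+y)^3$. So there are exactly two such
primes. Only one of them contains the element $y$ of $B'$, and (a) follows.

Finally, a polynomial in $x,y,s$ is invariant under $z\mapsto1-z$. If it is
divisible by $f$, it is also divisible by $f(x,y,1-z)$, an irreducible
polynomial not associate to $f$. Hence the relations among $x,y,s$ in $S$ are
generated by
$(\alpha+\beta z)(\alpha+\beta(1-z))=\alpha^2+\alpha\beta-s\beta^2$, and
\[
A'\cong\CC[x,y,s]_{(x,y,s)}\big/(\alpha^2+\alpha\beta-s\beta^2).
\]
By Lemma~\ref{lem1}, the class $[A'/(x,y)]$ is an element of infinite order in
the kernel of $G_0(A')\to G_0(\widehat{A'})$. The equation is obtained from the
one in Example~\ref{hochster} by substituting $(\beta,\alpha,s,-1)$ for
$(x,y,u,v)$.
\end{Remark}

\end{document}
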